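# Weighted Matroid Intersection without Exponential Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudeja and Grilnberger reduce weighted to unweighted matroid intersection with a loss of $1-\varepsilon$. Their reduction multiplies the ground set and the rank by $(1/\varepsilon)^{1/\varepsilon}$, and the cost by the logarithm of the weight ratio. We improve this theorem in all three of its models.

In the query model, we give a deterministic $(1-\varepsilon)$-approximation using $O(n/\varepsilon^2)$ independence queries. In streaming and one-way communication, we give a reduction for every approximation ratio in which the rank grows only polynomially in $1/\varepsilon$ and the weight ratio plays no role. We also answer their open question on non-adaptive reductions, and prove a lower bound on the growth of the ground set.

## 1. Introduction

Let $M_1,M_2$ be matroids on a set $E$ of $n$ elements, with weights $w:E\to\mathbb R_{>0}$. A set is *feasible* if it is independent in both matroids. For $X\subseteq E$, let $\Phi(X)$ be the maximum weight, and $\rho(X)$ the maximum size, of a feasible subset of $X$. Put $\mathrm{OPT}=\Phi(E)$, $r=\rho(E)$ and $W=\max w/\min w$. Throughout, $0<\varepsilon\le 1/2$, $0<\alpha\le1$, and logarithms are binary.

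### 1.1 Previous results

Let $\gamma=\lceil(1/\varepsilon)^{1/\varepsilon}\rceil$. The main theorem of Dudeja and Grilnberger [DG] turns an unweighted $\alpha$-approximation of cost $\sigma(n,r)$ into a weighted $(1-\varepsilon)\alpha$-approximation of cost roughly $\sigma(\gamma n,\gamma r)\log W$. Cost means oracle queries, streaming space, or one-way message length. They ask whether a non-adaptive reduction with aspect ratio $\mathrm{poly}(1/\varepsilon)$ exists in the $(1-\varepsilon)$-approximate regime.

The best related results known to us are the following.

- **Independence queries.** Huang and Kobayashi [HK] give a deterministic unweighted $(1-\varepsilon)$-approximation with $O(n\varepsilon^{-2}\log r)$ queries. Terao [T] handles weights with $O(n\varepsilon^{-2}\log^2n)$ queries. The randomized bounds are $\tilde O(n/\varepsilon+r/\varepsilon^5)$ without weights [BT] and $\tilde O(n/\varepsilon+r^{3/2}/\varepsilon^4)$ with weights [Q].
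- **Rank queries.** $O(n\varepsilon^{-1}\log n)$ queries suffice with weights [HK].
- **Streaming.** An unweighted $(1-\varepsilon)$-approximation can be computed deterministically in $O(\varepsilon^{-2})$ passes and $O(r)$ space [HK]. Using [DG], the same paper obtains space $O(\gamma r\log W)$ with weights. The algorithm of [Q] uses $O(\varepsilon^{-1}\log n)$ passes.
- **One-way communication.** An unweighted $(2/3-\varepsilon)$-approximation is possible with a message of $O(r/\varepsilon)$ elements [HS]. With weights the bound is $O(\gamma r\log W)$ [DG].
- **Matchings.** In the $(1-\varepsilon)$ regime, the aspect ratio can be reduced to $\mathrm{poly}(1/\varepsilon)$ [BCD+], and even to $O(1/\varepsilon)$ [C]. For fixed $\alpha<1$, the known blow-up in bipartite graphs is $\varepsilon^{-O(1/\varepsilon)}$ [BDL], and restricting to weight intervals requires exponential width [BCD+].

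### 1.2 New results

**Theorem 1 (queries).** A deterministic polynomial-time algorithm finds a feasible set of weight at least $(1-\varepsilon)\mathrm{OPT}$ using $O(n/\varepsilon^2)$ independence queries.

This removes the logarithmic factors from [T], and from [HK] in the unweighted case. Every unweighted approximation algorithm needs $\Omega(n)$ queries, even with rank oracles (Section 3). So the query bound of [DG] improves to $O(\varepsilon^{-2}\sigma(n,r))$ for every $\alpha$. The bounds above with leading term $\tilde O(n/\varepsilon)$ can still be better when $\varepsilon$ is below about $1/\log n$.

For the remaining results, put
$$\delta=\max\{1-\alpha,\varepsilon\},\qquad K=(2/\delta)^{O(\delta/\varepsilon)}.$$
Thus $K=2^{O(1/\varepsilon)}$ for every $\alpha$, and $K=\mathrm{poly}(1/\varepsilon)$ for $\alpha=1-O(\varepsilon)$.

**Theorem 2 (non-adaptive reduction).** There is a rule, depending only on $\alpha$ and $\varepsilon$, that replaces each element by at most $K$ copies and distributes them among unweighted instances, looking only at that element's weight. It has these properties.

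1. There are $O(\log(KW))$ nonempty instances. In each, the optimum is at most $Kr$, and the matroid ranks are at most $K$ times the original ranks.
2. Take any $\alpha$-approximate solution of each instance, and let $H$ be the set of elements with a copy in one of these solutions. Then $\Phi(H)\ge(1-\varepsilon)\alpha\,\mathrm{OPT}$.

This replaces $\gamma$ by $K$ and answers the question of [DG] affirmatively. To our knowledge, the bound $2^{O(1/\varepsilon)}$ is new even for bipartite matching.

**Theorem 3 (streaming and communication).** Suppose an unweighted $\alpha$-approximation has cost $\sigma(n,R)$ on instances with at most $n$ elements whose two matroids have rank at most $R$. Assume that $\sigma$ is nondecreasing and $\sigma(n,R)\ge R$. Let a bound $R\ge r$ be known. For a suitable $R'=O(R/\varepsilon)$, put
$$\sigma^*=\min\{\sigma(nR',R'),\ \sigma(nK,R')\log R'\}.$$

**(a)** A $p$-pass streaming algorithm with space $\sigma$ yields a $p$-pass weighted $(1-\varepsilon)\alpha$-approximation with space $O(\sigma^*\log(1/\varepsilon))$. With one extra pass, no bound need be known, and the space is $O(\sigma^*)$ with $R=O(r)$.

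**(b)** A one-way protocol with message length $\sigma$ yields a weighted $(1-\varepsilon)\alpha$-approximate protocol with message length $O(\sigma^*\log(1/\varepsilon))$. If no bound is known, the same holds with $R=O(r/\varepsilon)$.

Both reductions are deterministic.

When $\sigma$ is polynomial in $R$ and polylogarithmic in $n$, the overhead is therefore $\mathrm{poly}(1/\varepsilon)$ for every $\alpha$. Theorem 1, and Theorem 3 applied to [HK] and [HS], give the following weighted bounds. None of them needs prior knowledge of $r$.

| Resource | Ratio | Previous | New |
|---|---|---|---|
| Independence queries, deterministic | $1-\varepsilon$ | $O(n\varepsilon^{-2}\log^2 n)$ | $O(n\varepsilon^{-2})$ |
| Space with $O(\varepsilon^{-2})$ passes | $1-\varepsilon$ | $O(\gamma r\log W)$ | $O(r/\varepsilon)$ |
| One-way message | $2/3-\varepsilon$ | $O(\gamma r\log W)$ | $O(r\varepsilon^{-3}\log(1/\varepsilon))$ |

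The ground set in Theorem 3 still grows by a factor $R'$ or $K$. Theorem 4 in Section 6 shows that, for fixed $\alpha<1$, such growth is unavoidable within a natural class of reductions that includes ours and that of [DG].

**Conventions.** Space and messages are measured in words. An element with its weight takes $O(1)$ words, as does an integer of size $\mathrm{poly}(nR/\varepsilon)$. The oracles can be queried on the elements currently held. A stream has an arbitrary order, which is the same in every pass.

## 2. Preliminaries

We discard loops of either matroid, at a cost of two queries per element. The function $\Phi$ is monotone and subadditive. We write $\Phi_v$ for the same function with weights $v$.

For $y\in\mathbb R^E$, let $f_i(y)$ be the maximum $y$-weight of a base of $M_i$. For $y\ge0$, the greedy algorithm gives
$$f_i(y)=\int_0^\infty \mathrm{rk}_i\{e:y(e)\ge t\}\,dt. \tag{1}$$
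A pair $y=(y_1,y_2)$ of nonnegative vectors *covers* $e$ if $y_1(e)+y_2(e)\ge w(e)$. Its *value* is $f_1(y_1)+f_2(y_2)$.

**Weight splitting** (Edmonds, Frank; see [F] and [S, Chapter 41]). *$\Phi(X)$ is the minimum value of a pair that covers every element of $X$. For integer weights, the minimum is attained by an integer pair.*

For $v:X\to\mathbb Z_{\ge0}$, the *unfolding* $U(X,v)$ is the following unweighted instance. Its elements are the *copies* $(e,s,t)$ with $e\in X$, integers $s,t\ge1$, and $s+t=v(e)+1$. A set of copies is independent in the first matroid if, for each $s$, the elements $e$ with a copy $(e,s,\cdot)$ in the set are independent in $M_1$. The second matroid is defined likewise from $t$ and $M_2$.

Both are direct sums of restrictions of the original matroids, so their oracles can be simulated. The *projection* of a set of copies is the set of underlying elements. The next lemma is from [DG] and extends [KLST]. We include a short proof.

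**Lemma 1.** The optimum of $U(X,v)$ is $\Phi_v(X)$. Hence a feasible set of $m$ copies has a projection $H$ with $\Phi_v(H)\ge m$.

*Proof.* The set of all copies of a feasible set is feasible, so the optimum is at least $\Phi_v(X)$.

Conversely, take an optimal integer pair $y$ for $(X,v)$. Every copy $(e,s,t)$ has $s\le y_1(e)$ or $t\le y_2(e)$. By (1), a feasible set contains at most $f_1(y_1)$ copies of the first kind and at most $f_2(y_2)$ of the second.

For the last claim, apply the equality to $H$. ∎

## 3. A linear number of queries

Our algorithm is an auction in the line of [ALT, HK, T]. From [HK, T] we take the description of prices by spans, increments proportional to weight, and the weight-splitting certificate.

Two changes remove the logarithms. First, we store a separate basis for each price level, which replaces binary search. Second, we process elements in order of their current utility. Each round then ends with an exact optimum in $M_1$, and its main error term is the weight evicted in that round.

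### 3.1 The algorithm

Let $q=\lceil8/\varepsilon\rceil$. Run the greedy algorithm in order of decreasing weight. With $O(n)$ queries it finds a maximal feasible set $G$. It is standard that $w(G)\ge\mathrm{OPT}/2$ and $|G|\ge r/2$. Put
$$u=\frac{w(G)}{2q|G|},\qquad v(e)=\lfloor w(e)/u\rfloor,\qquad s(e)=\lceil v(e)/q\rceil.$$
Discard the elements with $v(e)=0$, and let $V$ be the optimum under $v$. Then
$$ur\le \mathrm{OPT}/q,\qquad uV\ge(1-1/q)\mathrm{OPT},\qquad V\le4qr. \tag{2}$$

We maintain integer prices $p(e)$, initially $0$, and sets $T,B_1,B_2,\dots$, initially empty. Write
$$a(e)=\max\{v(e)-p(e),0\},\qquad b(e)=p(e)+2s(e),\qquad F_t=\mathrm{span}_2(B_t).$$
At all times, the elements are ordered by decreasing current $a(e)$, with ties broken by a fixed order. Perform the following round $q^2$ times.

1. Set $Q=\{e\notin T:a(e)>0\}$.
2. While $Q\neq\emptyset$, let $e$ be its first element and apply the first applicable rule.
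   - **Skip.** If $T+e$ is dependent in $M_1$, remove $e$ from $Q$.
   - **Raise.** If $e\in F_{p(e)+s(e)}$, increase $p(e)$ by $s(e)$. If now $a(e)=0$, remove $e$ from $Q$.
   - **Accept.** Move $e$ from $Q$ to $T$. For $t=b(e),b(e)-1,\dots,1$: stop if $e\in F_t$, and otherwise add $e$ to $B_t$.
3. Greedily compute a basis $S$ of $T$ in $M_2$ of maximum $b$-weight. Record $S$. *Evict* the elements of $T\setminus S$ by setting $T=S$.

Output the recorded set of largest $w$-weight. Since $T$ is always independent in $M_1$, every recorded set is feasible. Prices of elements in $T$ do not change, so $a(e)>0$ for all $e\in T$.

### 3.2 Analysis

**Lemma 2.** The following hold between operations.

1. Each $B_t$ is independent in $M_2$, and $F_t=\mathrm{span}_2\{e\in T:b(e)\ge t\}$. In particular, $F_1\supseteq F_2\supseteq\cdots$.
2. $e\in F_t$ whenever $1\le t\le p(e)$.
3. No element of $T$ is spanned in $M_1$ by the set of all elements preceding it.

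At the end of step 2, $T$ has maximum $a$-weight among the independent sets of $M_1$.

*Proof.* All three statements hold initially.

For statement 1, Accept adds $e$ to $B_t$ exactly when $t\le b(e)$ and $e\notin F_t$. Indeed, the flats are nested, so stopping early omits only flats that already contain $e$. In step 3, the greedy basis $S$ contains a basis of each set $\{e\in T:b(e)\ge t\}$, so these spans are unchanged. Skip and Raise change neither side.

Statement 2 follows from the test in Raise, because the flats are nested and never shrink.

For statement 3, Raise moves an element outside $T$ later in the order. This can only shrink the set of predecessors of an element of $T$. Now suppose $e$ is about to be accepted. Each predecessor of $e$ has positive $a$-weight and lies outside $Q$. It is therefore in $T$ or was skipped in this round. Since $T$ only grows during step 2, every predecessor lies in $\mathrm{span}_1(T)$, whereas $e$ does not. Skips and evictions clearly preserve the statement.

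By statement 3, $T$ is contained in the greedy base of $M_1$ for the current order. At the end of step 2, $T$ spans every element with $a(e)>0$. So it contains every element of that base with positive $a$-weight, which proves the last claim. ∎

*Proof of Theorem 1.* Let $P=\sum_t|B_t|$. This quantity never decreases. By Lemma 2(1), it equals $b(S)$ at the end of a round. For $e\in T$ we have $p(e)<v(e)$ and $s(e)\le v(e)$, so $b(e)\le3v(e)$. Hence $P\le3V$ throughout.

When $e$ is accepted, it lies outside $F_{p(e)+s(e)}$. So $P$ increases by at least $s(e)\ge v(e)/q$. The total $v$-weight of all acceptances, counted with multiplicity, is therefore at most $3qV$. Each eviction is preceded by its own acceptance. Thus in one of the $q^2$ rounds,
$$v(T\setminus S)\le3V/q.$$

Consider that round just before the eviction, and let $O$ be a feasible set with $v(O)=V$. By Lemma 2, $a(O)\le a(T)$ and
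$$p(O)\le\sum_t|O\cap F_t|\le\sum_t|B_t|=b(S).$$
We have $v\le a+p$ and $a\le v$ everywhere, and $a+b=v+2s$ on $T$. Therefore
$$V\le a(T)+b(S)\le v(S)+2s(S)+v(T\setminus S)\le v(S)+5V/q+2r,$$
where the last step uses $s(S)\le V/q+r$. By (2),
$$w(S)\ge u\,v(S)\ge(1-8/q)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}.$$

It remains to count queries. Testing $e\in F_t$ takes at most one query, since $B_t$ is independent. So each rule uses $O(1)$ queries, plus one for each insertion into a set $B_t$.

- Skip and Accept together occur at most $n$ times per round.
- Raise occurs at most $q$ times per element in the whole run.
- There are at most $3V\le12qr$ insertions in the whole run.
- Step 3 uses at most $n$ queries per round.

The total is $O(nq^2)$. The same counts show that the running time is polynomial in $n$ and $1/\varepsilon$. ∎

**The dependence on $n$ is optimal.** Let $M_1,M_2$ have rank at most one, with sets of non-loops $X,Y\subseteq E$. Any $\alpha$-approximation decides whether $X\cap Y=\emptyset$. The holder of $X$ or of $Y$ can answer each rank or independence query with one bit. The set-disjointness lower bound [KS] thus forces $\Omega(n)$ queries, even for randomized algorithms with success probability $2/3$.

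## 4. Composing weight windows

Overlapping weight windows were used for matchings in [BCD+]. Chen [C] analyzed them by showing that light edges have little effect on the marginal value of heavy edges, and then telescoping. His proof cuts alternating paths and redistributes the pieces between two matchings, which does not carry over directly to matroids.

We prove the matroid statement, Lemma 4, by an exchange between dual solutions. We then derive a composition bound that is valid for every $\alpha$.

**Lemma 3.** Let $f\in\{f_1,f_2\}$. Suppose $a,b\in\mathbb R^E$ satisfy $(a_i-a_j)(b_i-b_j)\ge0$ for all $i,j\in E$. Then for every $z\in\mathbb R^E$,
$$f(z+a)+f(z+b)\le f(z)+f(z+a+b).$$

*Proof.* The function $f$ satisfies
$$f(y+c\mathbf 1)=f(y)+c\,\mathrm{rk}(E),\qquad f(y\vee y')+f(y\wedge y')\le f(y)+f(y'),$$
where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. The first property is immediate. For the second, shift both vectors by the same constant to make them nonnegative, and apply submodularity of the rank in (1).

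Both properties survive convolution with a smooth, compactly supported probability density. Since $f$ is Lipschitz, it is a uniform limit of such convolutions. So we may assume that $f$ is smooth.

By the two properties, the Hessian $D$ of $f$ has zero row sums and nonpositive off-diagonal entries at every point. Thus
$$a^{\mathsf T}Db=\sum_{i<j}(-D_{ij})(a_i-a_j)(b_i-b_j)\ge0.$$
Integrating this at the points $z+sa+tb$ over $(s,t)\in[0,1]^2$ proves the lemma. ∎

**Lemma 4 (locality).** Let $L,Y,Z\subseteq E$, not necessarily disjoint, and suppose every element of $L$ has weight at most $\tau$. Then
$$\big|\Phi(L\cup Y\cup Z)+\Phi(Y)-\Phi(L\cup Y)-\Phi(Y\cup Z)\big|\le2\tau\rho(Z).$$

*Proof.* Let $c(x)=\max\{-\tau,\min\{x,\tau\}\}$. Given nonnegative pairs $y$ and $z$, define coordinatewise, for $i=1,2$,
$$d_i=y_i-z_i,\qquad y_i'=y_i-c(d_i),\qquad z_i'=z_i+c(d_i).$$
Each new coordinate lies between the two old ones, so $y'$ and $z'$ are nonnegative. They have four further properties.

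(i) *Their total value is at most that of $y$ and $z$.* Both $c(x)$ and $x-c(x)$ are nondecreasing. Apply Lemma 3 at $z_i$ with $a=c(d_i)$ and $b=d_i-c(d_i)$.

(ii) *If $y$ and $z$ both cover $e$, then so do $y'$ and $z'$.* The function $c$ is odd, nondecreasing and 1-Lipschitz. So at $e$,
$$c(d_1)+c(d_2)=c(d_1)-c(-d_2)=\lambda(d_1+d_2)$$
for some $\lambda\in[0,1]$. Hence $y_1'+y_2'$ and $z_1'+z_2'$ are convex combinations of $y_1+y_2$ and $z_1+z_2$ at $e$.

(iii) *If $y$ covers $e\in L$, then so does $z'$.* Indeed, $z_i'\ge\min\{y_i,z_i+\tau\}\ge\min\{y_i,\tau\}$, and $w(e)\le\tau$.

(iv) *No coordinate changes by more than $\tau$.*

If a pair covers $X$ and falls short by at most $2\tau$ on each element of $Z$, then its value is at least $\Phi(X\cup Z)-2\tau\rho(Z)$. We use this twice.

First, take $y$ optimal for $L\cup Y$ and $z$ optimal for $Y\cup Z$. Then $y'$ covers $Y$. The pair $z'$ covers $L\cup Y$ and falls short by at most $2\tau$ on $Z$. By (i),
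$$\Phi(Y)+\Phi(L\cup Y\cup Z)-2\tau\rho(Z)\le\Phi(L\cup Y)+\Phi(Y\cup Z).$$

Second, take $y$ optimal for $L\cup Y\cup Z$ and $z$ optimal for $Y$. Then $z'$ covers $L\cup Y$. The pair $y'$ covers $Y$ and falls short by at most $2\tau$ on $Z$. By (i),
$$\Phi(L\cup Y)+\Phi(Y\cup Z)-2\tau\rho(Z)\le\Phi(L\cup Y\cup Z)+\Phi(Y).\qquad∎$$

Define the *windows* and their total optimum by
$$X[i,j)=\{e\in X:2^i\le w(e)<2^j\},\qquad \Psi_k(X)=\sum_{j\in\mathbb Z}\Phi(X[j,j+k)).$$
Only finitely many terms are nonzero, and $\Psi_0=0$.

**Lemma 5.** For integers $0\le k<\ell$,
$$\big|\Psi_\ell(X)-\Psi_k(X)-(\ell-k)\Phi(X)\big|\le16\cdot2^{-k}\,\Phi(X).$$

*Proof.* Let $y$ be an optimal pair for $X$. Each $e\in X[i,i+1)$ has $y_1(e)\ge2^{i-1}$ or $y_2(e)\ge2^{i-1}$. Hence
$$\rho(X[i,i+1))\le \mathrm{rk}_1\{y_1\ge2^{i-1}\}+\mathrm{rk}_2\{y_2\ge2^{i-1}\}.$$
Splitting the integral (1) into the intervals $(2^{i-2},2^{i-1}]$ gives
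$$\sum_i2^i\rho(X[i,i+1))\le4\Phi(X). \tag{3}$$

Fix an integer $m\ge0$, and apply Lemma 4 with
$$L=X[-\infty,i-m),\quad Y=X[i-m,i),\quad Z=X[i,i+1),\quad \tau=2^{i-m}.$$
Now sum over $i$. The differences $\Phi(L\cup Y\cup Z)-\Phi(L\cup Y)$ telescope to $\Phi(X)$. The differences $\Phi(Y\cup Z)-\Phi(Y)$ sum to $\Psi_{m+1}(X)-\Psi_m(X)$. By (3),
$$|\Psi_{m+1}(X)-\Psi_m(X)-\Phi(X)|\le8\cdot2^{-m}\Phi(X).$$
Summing over $m=k,\dots,\ell-1$ finishes the proof. ∎

**Lemma 6 (composition).** Let $H\subseteq X$ satisfy $\Phi(H[j,j+\ell))\ge\alpha\,\Phi(X[j,j+\ell))$ for every $j$. Then
$$\Phi(H)\ge(1-32/\ell)\,\alpha\,\Phi(X), \tag{4}$$
and, for every integer $0\le k<\ell$,
$$\Phi(H)\ge\left(\alpha-\frac{(1-\alpha)(k+16)+32\cdot2^{-k}}{\ell-k}\right)\Phi(X). \tag{5}$$

*Proof.* The hypothesis gives $\Psi_\ell(H)\ge\alpha\Psi_\ell(X)$. By Lemma 5 with $k=0$,
$$(\ell+16)\Phi(H)\ge\Psi_\ell(H)\ge\alpha(\ell-16)\Phi(X),$$
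which implies (4).

For (5), apply Lemma 5 to $X$ and to $H$, and subtract. Since $\Psi_k(H)\le\Psi_k(X)$ and $\Phi(H)\le\Phi(X)$,
$$(\ell-k)\big(\Phi(X)-\Phi(H)\big)\le\Psi_\ell(X)-\Psi_\ell(H)+32\cdot2^{-k}\Phi(X).$$
Also $\Psi_\ell(X)-\Psi_\ell(H)\le(1-\alpha)\Psi_\ell(X)\le(1-\alpha)(\ell+16)\Phi(X)$. Rearranging gives (5). ∎

For example, take $k=\lceil\log(64/\varepsilon)\rceil$, $\ell=k+1$ and $1-\alpha=\varepsilon/(2\ell+32)$. Then (5) gives $\Phi(H)\ge(1-\varepsilon)\Phi(X)$, with windows of aspect ratio at most $256/\varepsilon$. Aspect ratio $\Omega(1/\varepsilon)$ is necessary for such a statement even for bipartite matching [C].

## 5. The reductions

Let $\eta$ be the largest power of two that is at most $\varepsilon/36$. Powers of two may have negative exponents. Choose the window length $\ell$ as follows.

- If $\alpha<1/2$, let $\ell=32/\eta$.
- If $\alpha\ge1/2$, let $\delta'=\max\{1-\alpha,\eta\}$, $k=\lceil\log(1/\delta')\rceil$ and $\ell=k+\lceil2\delta'(k+48)/\eta\rceil$.

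In both cases, Lemma 6 gives $\Phi(H)\ge(1-\eta)\alpha\Phi(X)$. The first case is (4). In the second, the fraction in (5) is at most $\eta/2\le\eta\alpha$.

Put $K=2^{\ell+1}/\eta$. In both cases $\ell=O((\delta/\varepsilon)\log(2/\delta))$. Since $\log(1/\varepsilon)\le\log(1/\delta)+\delta/\varepsilon$, we get $K=(2/\delta)^{O(\delta/\varepsilon)}$.

### 5.1 Two constructions

Both constructions take a set $X\subseteq E$ and a rounding unit $u$. In each, $H$ denotes the union of the projections of arbitrary $\alpha$-approximate solutions to the instances built. We show that both satisfy
$$\Phi(H)\ge\alpha\big((1-2\eta)\Phi(X)-u\rho(X)\big). \tag{6}$$

**Single instance.** Let $u>0$, and build $U(X,\lfloor w/u\rfloor)$. Rounding reduces the weight of a feasible set by at most $u\rho(X)$. So (6) follows from Lemma 1.

**Windows.** Let $u$ be zero or a power of two, and put $u_i=\max\{u,\eta2^i\}$. For $e\in X[i,i+1)$, round $w(e)$ down to a multiple $\tilde w(e)$ of $u_i$, and discard $e$ if $\tilde w(e)=0$. Then
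$$w(e)\ge\tilde w(e)\ge(1-\eta)w(e)-u.$$
An element that is kept has $u_i\le 2^i$, so its rounded weight stays in $[2^i,2^{i+1})$. For each $j$, build
$$U_j=U\big(X[j,j+\ell),\ \tilde w/u_j\big).$$
The scaled weights are integers, because $u_i$ is a multiple of $u_j$ for $j\le i$. The total number of copies of an element of $X[i,i+1)$ is at most
$$\sum_{j=i-\ell+1}^{i}\frac{2^{i+1}}{\eta2^j}<K.$$
By Lemma 1, $H$ satisfies the hypothesis of Lemma 6 for the weights $\tilde w$. So $\Phi(H)\ge\Phi_{\tilde w}(H)\ge(1-\eta)\alpha\Phi_{\tilde w}(X)$, and (6) follows.

*Proof of Theorem 2.* Use the window construction with $X=E$ and $u=0$. At most $\ell+\lceil\log W\rceil$ windows are nonempty. All scaled weights are at most $K$, which gives the bounds on the optima and ranks. The approximation guarantee is (6). ∎

### 5.2 Bounding the rank

The optimum of an unfolded instance is governed by $\Phi(X)/u$, however widely the weights are spread. The classical rounding unit $u\approx\varepsilon\,\mathrm{OPT}/R$ therefore keeps it small.

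Round $R$ up to a power of two, and put $R'=R/\eta$. For a power of two $g$, *run $g$* applies one of the two constructions with $u=g/R'$. It truncates both matroids of each instance to rank $R'$ and calls the unweighted algorithm on each instance.

Suppose the input $X$ of run $g$ satisfies $\Phi(X)\le g$ and $\rho(X)\le R$. By Lemma 1, every instance has optimum at most $g/u=R'$. So truncation does not change its feasible sets, and (6) gives
$$\Phi(H)\ge\alpha\big((1-2\eta)\Phi(X)-\eta g\big). \tag{7}$$

Every weight in $X$ is at most $g$. Hence the single instance has at most $nR'$ elements. The window construction has at most $\ell+\log R'$ nonempty instances, each with at most $nK$ elements.

If $K\ge R'$, the single instance attains the minimum in $\sigma^*$. Otherwise $\ell\le\log R'$. So with the cheaper construction a run costs $O(\sigma^*)$, and also $|H|=O(\sigma^*)$.

If the unweighted algorithm is randomized, (7) holds whenever the $O(\log R')$ calls of the run succeed. Only one run determines the output below. It remains to supply a suitable $g$.

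### 5.3 Proof of Theorem 3(a)

We use the following result of Badanidiyuru [B], specialized to two matroids and free cancellation. *A deterministic one-pass algorithm that stores one feasible set can keep its weight at least $1/8$ of the optimum of the elements seen so far.*

Let $E_t$ be the first $t$ elements of the stream. Let $V_t$ be eight times the largest weight that this algorithm has held up to time $t$. Then $V_t$ is nondecreasing and
$$\Phi(E_t)\le V_t\le8\Phi(E_t).$$

We keep a sliding range of guesses, as in sieve streaming [BMKK]. Run $g$ is *active* at time $t$ if $V_t\le g<2V_t/\eta$. On reading element $t$, we compute $V_t$, delete the runs that are no longer active, and start the newly active ones. We then feed the element to all active runs.

There are $O(\log(1/\varepsilon))$ active runs at any time. The input $X$ of an active run $g$ satisfies $\Phi(X)\le V_t\le g$. This proves the space bound.

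Let $g$ be the power of two with $V_n\le g<2V_n$, so that $g\le16\,\mathrm{OPT}$. This run is active at the end, and its input is a suffix $X=E\setminus E_t$. If $t>0$, the run had not started at time $t$, so
$$\Phi(E_t)\le V_t\le\eta g/2\le8\eta\,\mathrm{OPT}.$$
By subadditivity, $\Phi(X)\ge(1-8\eta)\mathrm{OPT}$. In later passes we continue only this run, on the same suffix. By (7),
$$\Phi(H)\ge\alpha\big((1-2\eta)(1-8\eta)-16\eta\big)\mathrm{OPT}\ge(1-26\eta)\alpha\,\mathrm{OPT}.$$
Finally, apply Theorem 1 to $H$ with accuracy $\eta$. This takes $O(|H|+r/\eta)=O(\sigma^*)$ space, and the resulting ratio is at least $(1-27\eta)\alpha\ge(1-\varepsilon)\alpha$.

If an extra pass is allowed, use it to compute $V_n$ and a maximal feasible set $G$. Take $R=2|G|$, which lies between $r$ and $2r$. Then execute only the run with $V_n\le g<2V_n$, on the whole stream. ∎

### 5.4 Proof of Theorem 3(b)

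Alice holds $A$ and Bob holds $B=E\setminus A$. We may assume $A\ne\emptyset$.

**A bound $R$ is known.** Alice sends $\Phi(A)$. She also sends her messages for run $g$, for every power of two $g$ in $[\Phi(A),4\Phi(A)/\eta]$. Her input alone is a valid input for each of these runs, so the total length is $O(\sigma^*\log(1/\varepsilon))$.

If $\Phi(A)\le\eta\Phi(B)$, Bob outputs his own optimum, which has weight at least $(1-\eta)\mathrm{OPT}$. Otherwise he takes the power of two $g$ with
$$\Phi(A)+\Phi(B)\le g<2\big(\Phi(A)+\Phi(B)\big).$$
This $g$ lies in Alice's range, and $\mathrm{OPT}\le g\le4\,\mathrm{OPT}$. Bob completes run $g$ and outputs an optimum of $H$. By (7), its weight is at least $(1-6\eta)\alpha\,\mathrm{OPT}$.

**No bound is known.** If $\alpha\le1/2$, Alice sends her optimum, and Bob outputs the better of hers and his own. So assume $\alpha>1/2$.

Alice chooses $R$ to be the least power of two that is at least $\rho(A)/\eta$, and sends it. Thus $R=O(r/\varepsilon)$. The parties proceed as above, with two changes. In run $g$ they ignore all elements of weight below $\tau=g/R$. At the end, Bob outputs an optimum of $H\cup B$.

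Consider the run $g$ that Bob selects, and let $A'\subseteq A$ and $B'\subseteq B$ be the elements not ignored. Then $\rho(A'\cup B')\le\mathrm{OPT}/\tau\le R$. So (7) applies to $X=A'\cup B'$ and gives
$$\Phi(A'\cup B')-\Phi(H\cup B')\le(1-\alpha+6\eta)\mathrm{OPT}.$$
Next, $\tau\rho(A)\le\eta g\le4\eta\,\mathrm{OPT}$. Lemma 4 with $L=B\setminus B'$, $Y=H\cup B'$ and $Z=A'$ therefore gives
$$\Phi(A'\cup B)-\Phi(H\cup B)\le(1-\alpha+14\eta)\mathrm{OPT}.$$
Finally, $\mathrm{OPT}\le\Phi(A'\cup B)+\tau\rho(A)$. Hence
$$\Phi(H\cup B)\ge(\alpha-18\eta)\mathrm{OPT}\ge(1-\varepsilon)\alpha\,\mathrm{OPT}.\qquad∎$$

## 6. A lower bound on the number of copies

A *$K$-gadget* $\Gamma$ assigns to each weight $x$ a set $\Gamma(x)$ of at most $K$ pairs of labels. It maps a weighted bipartite graph $G$ to an unweighted bipartite graph $\Gamma(G)$. For each edge $ab$ of $G$, with $a$ on the left, and each $(s,t)\in\Gamma(w(ab))$, the new graph has an edge from $(a,s)$ to $(b,t)$.

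Rounding, restricting to a set of weights, and unfolding are all described by gadgets. Let $\mu$ denote the maximum size of a matching.

**Theorem 4.** Let $\alpha\in(0,1)$ be rational, let $K\ge1$, and put $\Lambda=\lceil\log K\rceil+2$. There is a weighted bipartite graph $G$ with $O_\alpha(K^4)$ edges, and a subgraph $H$, such that $\mu(\Gamma(H))\ge\alpha\,\mu(\Gamma(G))$ for every $K$-gadget $\Gamma$, but
$$\Phi(H)\le\frac{\alpha}{1+(1-\alpha)/(2\Lambda)}\,\Phi(G).$$

*Proof.* Put $h=3\Lambda$ and $\theta=(1+1/\Lambda)(1-\alpha)/\alpha$. Choose $N=O_\alpha(2^h\Lambda)=O_\alpha(K^4)$ so that all the counts below are integers.

The graph $H$ is the disjoint union of $N$ single edges of weight $1$ and, for each $0\le i<h$, of $N/2^{i+1}$ three-edge paths with weights $2^i,2^{i+1},2^i$. The graph $D$ consists of $\theta N/2^i$ disjoint edges of weight $2^i$ for each $0\le i<h$. Let $G$ be the disjoint union of $H$ and $D$.

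We have $\Phi(H)=N(h+1)$ and $\Phi(D)=\theta Nh$. Therefore
$$\frac{\Phi(D)}{\Phi(H)}=\frac{1-\alpha}{\alpha}\cdot\frac{3\Lambda+3}{3\Lambda+1}\ge\frac{1-\alpha}{\alpha}\Big(1+\frac1{2\Lambda}\Big),$$
which gives the bound on $\Phi(H)$.

Now fix $\Gamma$. Let $\nu_i\le K$ be the matching number of the image of a single edge of weight $2^i$. Put
$$x_i=\nu_i/2^i,\qquad \Sigma=\sum_{0\le i<h}x_i,\qquad m=\max_{0\le i<h}x_i.$$

We claim that $\Sigma\le\Lambda m$. This is clear if $m=0$. Otherwise, let $j$ be the first index with $\nu_j>0$. Since $\nu_j$ is an integer, $m\ge2^{-j}$. The first $\lceil\log K\rceil$ terms starting at $j$ are each at most $m$. The later terms sum to at most $2K\cdot2^{-j-\lceil\log K\rceil}\le2m$. This proves the claim.

The image of a path with weights $2^i,2^{i+1},2^i$ has matching number at least $\max\{2\nu_i,\nu_{i+1}\}$. Hence
$$\mu(\Gamma(H))\ge N\Big(x_0+\sum_{0\le i<h}\max\{x_i,x_{i+1}\}\Big)\ge N(\Sigma+m)\ge N\Sigma\,(1+1/\Lambda).$$
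The middle inequality holds because $x_0$ plus the sum of the positive increments of $(x_i)$ is at least $m$. Finally,
$$\mu(\Gamma(D))=\theta N\Sigma\le\frac{1-\alpha}{\alpha}\,\mu(\Gamma(H)),$$
so $\mu(\Gamma(G))\le\mu(\Gamma(H))/\alpha$. ∎

Consider a reduction that calls an $\alpha$-approximation on any number of $K$-gadget images of its input, even adaptively, and then optimizes over the projections of the answers. On $G$, every answer may project into $H$. By Theorem 4, a guarantee of $(1-\varepsilon)\alpha$ on all inputs therefore requires
$$\log K\ge\frac{1-\alpha}{4\varepsilon}-3.$$
This extends the lower bound of [BCD+] from weight intervals to arbitrary gadgets.

For fixed $\alpha<1$, the bound $K=2^{O(1/\varepsilon)}$ of Theorem 2 is thus optimal in this class, up to the constant in the exponent. Since $G$ has only $O_\alpha(K^4)$ edges, avoiding that bound requires a number of copies that grows polynomially with the instance, as in Theorem 3. We prove no lower bound for reductions outside this class. As $\alpha\to1$, a factor $\log(2/\delta)$ remains between the exponents of our upper and lower bounds.
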